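\documentclass{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title{Completing the arithmetical hierarchy of classical principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\HA}{\mathsf{HA}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Fml}{\mathrm{Fml}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\bS}{\overline{\Sigma}}
\newcommand{\bP}{\overline{\Pi}}
\newcommand{\bD}{\overline{\Delta}}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\DNE}[1]{#1\text{-}\mathbf{DNE}}
\newcommand{\DNS}[1]{#1\text{-}\mathbf{DNS}}
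\newcommand{\LEM}[1]{#1\text{-}\mathbf{LEM}}
\newcommand{\DML}[1]{#1\text{-}\mathbf{DML}}
\newcommand{\CD}[1]{#1\text{-}\mathbf{CD}}

\begin{document}
\maketitle

\begin{abstract}
We determine all derivability relations over Heyting arithmetic between the restricted forms of double negation elimination, double negation shift and de Morgan's law in the hierarchy of Fujiwara and Kurahashi. Any set of hypotheses, taken from any levels, is allowed. The relations are generated by five rules, one of which is new. We also give negative answers to the two questions of Fujiwara and Kurahashi on the constant domain axiom.
\end{abstract}

\section{Introduction}

Akama et al.~\cite{ABHK} restricted the law of excluded middle $\mathbf{LEM}$ and the double negation elimination $\mathbf{DNE}$ to prenex formulas, and obtained a strict hierarchy between Heyting arithmetic $\HA$ and Peano arithmetic $\PA$. Fujiwara and Kurahashi \cite{FK} inserted many further principles, most of them forms of de Morgan's law $\mathbf{DML}$. Their central result \cite[Corollary 7.6]{FK} is the equivalence over $\HA$, for $k\geq1$, of
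\[
\DNE{(\Pi_k\lor\Pi_k)},\quad \Sigma_k\text{-}\mathbf{LLPO},\quad \DML{\Sigma_k}+\DNE{\Sigma_{k-1}},\quad \Pi_k\text{-}\mathbf{COLL^{cp}},\quad \CD{(\Pi_k,\Pi_k)}.
\]
Their refined hierarchy is displayed in \cite[Figure 3]{FK}. Many of its implications are proved only with the help of $\DNE{\Sigma_{k-1}}$ or of the double negation shift $\DNS{\Sigma_{k-1}}$. The separation of principles which become equivalent under these assumptions was left open \cite[Section 8]{FK}.

Several separation methods are available. Fujiwara \cite{F20} separated the $\Delta_1$ variants, and the Kripke models of Fujiwara et al.~\cite{FINSY} separate principles of level $k$ in the presence of $\LEM{\Sigma_{k-1}}$. Nakata \cite{Nak24} gave a topos-theoretic account of separations by realizability, and showed in \cite{Nak26} that $\DNE{(\Pi_k\lor\Pi_k)}$ does not follow from its double negation and $\DNE{\Sigma_k}$. However, a model of $\LEM{\Sigma_{k-1}}$ cannot distinguish principles which are equivalent under $\DNS{\Sigma_{k-1}}$. To our knowledge, the structure of the hierarchy over $\HA$ itself has remained unknown.

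We determine this structure (Theorem \ref{thm:main}). For every set $S$ of principles of the hierarchy and every further principle $P$ of it, we show that $\HA+S\vdash P$ exactly when $P$ follows from $S$ by five explicit rules. Some of the implications are new. For example, $\DML{\Sigma_k}$ implies $\DML{\Pi_k}$ under $\DNS{\Sigma_{k-1}}$, and $\DML{\Delta_k}$ implies its version for negated formulas under $\DNS{\Sigma_{k-2}}$. Both were known under $\DNE{\Sigma_{k-1}}$. In the other direction, de Morgan's law for all prenex formulas, together with de Morgan's law for all negated prenex formulas, does not even prove the weak law of excluded middle for $\Delta_2$ formulas.

Section \ref{sec:pre} introduces the principles and states the classification. Section \ref{sec:DML} proves the new implications. Section \ref{sec:WLEM} constructs complete theories in which the weak law of excluded middle holds and the double negation shift can fail. Section \ref{sec:sep} combines these theories into countermodels for all remaining implications. Section \ref{sec:CD} answers \cite[Problem 7.12]{FK} on the constant domain axiom, and Section \ref{sec:sum} collects consequences.

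\section{Preliminaries}\label{sec:pre}

We use the conventions of \cite{FK}. The language has symbols for all primitive recursive functions, $\Sigma_k$ and $\Pi_k$ are the usual classes of prenex formulas, and membership in a class is understood up to $\HA$-equivalence. Both classes are closed under $\land$. The class $\Sigma_k$ is also closed under $\lor$ and bounded quantifiers; for a bounded universal quantifier, one codes the finitely many witnesses by a sequence. Our metatheory is $\mathsf{ZFC}$.

For sets $\Gamma,\Theta$ of formulas, we consider the universal closures of the following schemes.
\begin{tabbing}
\hspace{28mm}\=\hspace{62mm}\=\kill
$\LEM{\Gamma}$\>$\varphi\lor\neg\varphi$\>($\varphi\in\Gamma$)\\
$\DNE{\Gamma}$\>$\neg\neg\varphi\to\varphi$\>($\varphi\in\Gamma$)\\
$\DNS{\Gamma}$\>$\forall x\neg\neg\varphi\to\neg\neg\forall x\varphi$\>($\varphi\in\Gamma$)\\
$\DML{(\Gamma,\Theta)}$\>$\neg(\varphi\land\psi)\to\neg\varphi\lor\neg\psi$\>($\varphi\in\Gamma$, $\psi\in\Theta$)\\
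$\CD{(\Gamma,\Theta)}$\>$\forall x(\varphi\lor\psi)\to\varphi\lor\forall x\psi$\>($\varphi\in\Gamma$, $\psi\in\Theta$, $x$ not free in $\varphi$)
\end{tabbing}
We write $\overline\Gamma$ for the set of negations of members of $\Gamma$, which is $\Gamma^{\mathrm n}$ in \cite{FK}, and $\DML{\Gamma}$ for $\DML{(\Gamma,\Gamma)}$. A $\Delta_k$ argument of a scheme is a formula $\varphi\in\Sigma_k$ for which a premise $\varphi\leftrightarrow\varphi'$, with $\varphi'\in\Pi_k$, is added to the instance. A $\bD_k$ argument is $\neg\varphi$ with the same premise. The set of all formulas is $\Fml$, and the weak law of excluded middle $\mathbf{WLEM}$ is $\LEM{\overline{\Fml}}$.

\begin{defn}
For $k\geq1$ and $\Gamma,\Theta\in\{\Sigma,\Pi,\Delta,\bS,\bP,\bD\}$, let $[\Gamma,\Theta]_k$ be $\DML{(\Gamma_k,\Theta_k)}$. We call it a \emph{law of level $k$} and identify it with $[\Theta,\Gamma]_k$. It is \emph{positive}, \emph{mixed} or \emph{negative} according as zero, one or two entries carry a bar. Let $\PP$ consist of all these laws and of $\DNE{\Sigma_k}$ and $\DNS{\Sigma_k}$ for $k\geq1$.
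\end{defn}

By the next fact, each principle in \cite[Figure 3 and Corollary 7.6]{FK} is equivalent to a set of at most two members of $\PP$.

\begin{fact}[{\cite[Sections 4--7]{FK}}]\label{fact:FK}
The following hold over $\HA$.
\begin{enumerate}
\item $\LEM{\overline\Gamma_k}$ is equivalent to $[\Gamma,\overline\Gamma]_k$ for $\Gamma\in\{\Sigma,\Pi,\Delta\}$.
\item $\LEM{\Sigma_k}$ is equivalent to $[\Sigma,\bS]_k+\DNE{\Sigma_k}$.
\item Adding $\DNE{\Sigma_{k-1}}$ to $[\Pi,\bP]_k$, $[\Delta,\bD]_k$ and $[\bD,\bD]_k$ gives exactly $\LEM{\Pi_k}$, $\LEM{\Delta_k}$ and $\DNE{(\Delta_k\lor\Delta_k)}$, respectively.
\item $[\Sigma,\Sigma]_k+\DNE{\Sigma_{k-1}}$, $\DNE{(\Pi_k\lor\Pi_k)}$ and $\CD{(\Pi_k,\Pi_k)}$ are equivalent.
\end{enumerate}
\end{fact}

The dual $\varphi^\bot$ of a prenex formula is obtained by exchanging the quantifiers and negating the matrix. Then $\HA\vdash\varphi^\bot\to\neg\varphi$. By \cite[Proposition 4.4]{FK}, $\LEM{\Sigma_k}$ is equivalent to the scheme $\varphi\lor\varphi^\bot$ for $\varphi\in\Sigma_k$, so it is axiomatized by $\Pi_{k+2}$ sentences. Let $\varphi^N$ be the G\"odel--Gentzen translation.

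\begin{prop}\label{prop:N}\leavevmode
\begin{enumerate}
\item $\HA\vdash\varphi\to\varphi^N$ for prenex $\varphi$.
\item $\HA+\DNS{\Sigma_{k-2}}\vdash\neg\neg\varphi\leftrightarrow\varphi^N$ for $\varphi\in\Sigma_k$.
\item $\HA+\LEM{\Sigma_k}\vdash\varphi\leftrightarrow\varphi^N$ for $\varphi\in\Sigma_k\cup\Pi_k$.
\item Suppose $\PA\vdash\chi\to\psi$, where $\chi$ is a conjunction of prenex formulas. If $\psi\in\Sigma_k$, then $\HA+\DNS{\Sigma_{k-2}}\vdash\chi\to\neg\neg\psi$. If $\psi$ is quantifier-free, then $\HA\vdash\chi\to\psi$.
\end{enumerate}
\end{prop}
\begin{proof}
Clauses 1 and 2 are inductions on the prefix. In clause 2, after contracting quantifiers, each universal quantifier governs a $\Sigma_{k-2}$ formula. Clause 3 follows from clause 2, since $\LEM{\Sigma_k}$ gives $\DNS{\Sigma_k}$ and $\DNE{(\Sigma_k\cup\Pi_k)}$. For clause 4, use $\HA\vdash\chi^N\to\psi^N$.
\end{proof}

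\begin{defn}[The rules]
Partially order the unbarred classes by $\Delta_k<\Sigma_k<\Delta_{k+1}$ and $\Delta_k<\Pi_k<\Delta_{k+1}$, and order the barred classes in the same way. The principle $\DNS{\Sigma_m}$ counts as given when $m\leq0$.
\begin{itemize}
\item[(R1)] $[\Gamma',\Theta']_m$ yields $[\Gamma,\Theta]_k$ if $\Gamma_k\leq\Gamma'_m$ and $\Theta_k\leq\Theta'_m$.
\item[(R2)] For $\Gamma\in\{\Sigma,\Pi,\Delta\}$, the law $[\Gamma,\overline\Gamma]_k$ yields all $[\Gamma,\Theta]_k$ and all $[\overline\Gamma,\Theta]_k$.
\item[(R3)] $\DNE{\Sigma_k}$ yields $\DNE{\Sigma_{k-1}}$, $\DNS{\Sigma_k}$ and $[\bS,\bS]_k$. Also $\DNS{\Sigma_k}$ yields $\DNS{\Sigma_{k-1}}$.
\item[(R4)] Given $\DNS{\Sigma_{k-1}}$, an entry $\bS$ in a law of level $k$ may be replaced by $\Pi$, an entry $\bP$ by $\Sigma$, and conversely.
\item[(R5)] Given $\DNS{\Sigma_{k-2}}$:
\begin{itemize}
\item[(a)] each of $[\Sigma,\Pi]_k$ and $[\Sigma,\bP]_k$ yields $[\Sigma,\Sigma]_k$, and $[\Delta,\Pi]_k$ yields $[\Delta,\Sigma]_k$;
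\item[(b)] each $[\Gamma,\Theta]_k$ with $\Gamma,\Theta\in\{\Sigma,\Pi,\bS,\bP\}$ yields $[\bS,\bS]_k$;
\item[(c)] each of $[\Delta,\Sigma]_k$ and $[\bD,\bP]_k$ yields $[\bD,\bS]_k$, and $[\Delta,\Delta]_k$ yields $[\bD,\bD]_k$.
\end{itemize}
\end{itemize}
\end{defn}

\begin{thm}\label{thm:main}
Let $S\subseteq\PP$ and $P\in\PP$. Then $\HA+S\vdash P$ if and only if $P$ is obtained from $S$ by \textup{(R1)--(R5)}.
\end{thm}

Rule (R1) is sound by the inclusions between the classes. Rules (R2)--(R4) come from \cite[Propositions 2.8, 5.3, 5.5--5.7 and 5.12]{FK}. It remains to prove that (R5) is sound and that the rules are complete.

\section{De Morgan's law}\label{sec:DML}

In this section, we prove (R5). For $k=1$ it is contained in \cite[Corollary 5.8, Propositions 5.3, 5.21 and 5.26]{FK}, so let $k\geq2$. As in those proofs, we compare the witnesses of two $\Sigma_k$ formulas. The additional idea is to split the comparison formula into two pieces, each of which satisfies a $\Delta_k$ premise intuitionistically.

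Let $\varphi\equiv\exists x\forall v\,\alpha(x,v)$ with $\alpha\in\Sigma_{k-2}$, and put
\[
\alpha^*(y,v):\equiv\exists x\leq y\,\forall u\leq v\,\alpha(x,u).
\]
This $\Sigma_{k-2}$ formula is preserved, provably in $\HA$, when $y$ increases or $v$ decreases. Working in $\PA$, put $r_0=0$, and let $r_{i+1}$ be the least $v>r_i$ with $\neg\alpha^*(r_i,v)$, if there is one. Thus $r_i$ is the last term if and only if $\forall v\,\alpha^*(r_i,v)$. By collection, the sequence is finite if and only if $\varphi$ holds. Let $\ell_\varphi$ be its last term, or $\infty$ if there is none. Fix $\rho_\varphi(i,y)\in\Sigma_{k-1}$ which expresses $r_i=y$ in $\PA$.

Do the same for a second formula $\psi\in\Sigma_k$, and put
\begin{align*}
\theta_\varphi(i,y)&:\equiv\rho_\varphi(i,y)\land\exists j\exists z(\rho_\psi(j,z)\land y\leq z),\\
\theta_\psi(j,z)&:\equiv\rho_\psi(j,z)\land\exists i\exists y(\rho_\varphi(i,y)\land z<y),\\
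\varphi^1&:\equiv\exists i\exists y(\theta_\varphi(i,y)\land\forall v\,\alpha^*(y,v)),\\
\varphi^2&:\equiv\forall v\exists i\exists y(\theta_\varphi(i,y)\land\alpha^*(y,v)).
\end{align*}
Define $\psi^1,\psi^2$ from $\theta_\psi$ in the same way. Then $\varphi^1,\psi^1\in\Sigma_k$ and $\varphi^2,\psi^2\in\Pi_k$.

\begin{prop}\label{prop:compare}
The theory $\HA+\DNS{\Sigma_{k-2}}$ proves:
\begin{enumerate}
\item $\varphi^1\to\neg\neg\varphi$, \ $\psi^1\to\neg\neg\psi$ \ and \ $\varphi\lor\psi\to\neg\neg(\varphi^1\lor\psi^1)$;
\item $\varphi^1\to\varphi^2$, \ $\varphi^2\to\neg\psi^1$, \ $\psi^1\to\psi^2$ \ and \ $\psi^2\to\neg\varphi^1$.
\end{enumerate}
\end{prop}
\begin{proof}
In $\PA$, the formula $\varphi^1$ says that $\ell_\varphi$ is finite and at most $\ell_\psi$, and $\psi^1$ says that $\ell_\psi<\ell_\varphi$. Hence clause 1 follows from Proposition \ref{prop:N}.(4).

The implications $\varphi^1\to\varphi^2$ and $\psi^1\to\psi^2$ are logical. For the other two, it suffices to argue in $\PA$. Assume $\psi^1$, and let $v$ be the first term of the sequence for $\varphi$ above $\ell_\psi$. If $\theta_\varphi(i,y)$, then $r_{i+1}\leq v$, so $\neg\alpha^*(y,v)$. Thus $\varphi^2$ fails. Under $\varphi^1$, the first term of the sequence for $\psi$ which is at least $\ell_\varphi$ refutes $\psi^2$ in the same way.
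\end{proof}

\begin{prop}\label{prop:split}
For each $\varphi'\in\Pi_k$ there are $A_0,A_1\in\Sigma_k$ and $B_0,B_1\in\Pi_k$ such that $\HA$ proves
\[
A_0\lor A_1\leftrightarrow\varphi\land\varphi^1
\qquad\text{and}\qquad
(\varphi\leftrightarrow\varphi')\to(A_e\leftrightarrow B_e)\quad(e=0,1).
\]
The corresponding statement holds for $\psi$.
\end{prop}
\begin{proof}
Let $\theta_e(i,y)$ be $\theta_\varphi(i,y)\land i\equiv e\pmod2$, and put
\[
A_e:\equiv\varphi\land\exists i\exists y(\theta_e(i,y)\land\forall v\,\alpha^*(y,v)),\qquad
B_e:\equiv\varphi'\land\forall v\exists i\exists y(\theta_e(i,y)\land\alpha^*(y,v)).
\]
Only $B_e\to A_e$ needs proof. We first show that $\HA$ proves
\begin{equation}\label{eq:parity}
\forall v\,\alpha(x,v)\land\theta_e(i,y)\land\alpha^*(y,x)\land\theta_e(i',y')\to y'\leq y.
\end{equation}
By Proposition \ref{prop:N}.(4), we may argue in $\PA$. If $r_{i+1}$ exists, then $r_{i+1}>x$ because $\alpha^*(r_i,x)$ holds. As $x$ witnesses $\varphi$, the term $r_{i+1}$ is then the last one. In any case $i'\leq i+1$. Parity gives $i'\leq i$, and so $y'\leq y$.

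Now work in $\HA$, and assume $\varphi\leftrightarrow\varphi'$ and $B_e$. Take $x$ with $\forall v\,\alpha(x,v)$. Applying $B_e$ to $v=x$ gives $i,y$ with $\theta_e(i,y)\land\alpha^*(y,x)$. For any $v$, it also gives $i',y'$ with $\theta_e(i',y')\land\alpha^*(y',v)$. By (\ref{eq:parity}) we have $y'\leq y$, and hence $\alpha^*(y,v)$. This proves $A_e$.
\end{proof}

\begin{prop}
Rule \textup{(R5)} is sound.
\end{prop}
\begin{proof}
We work in $\HA+\DNS{\Sigma_{k-2}}$ and use Proposition \ref{prop:compare} throughout.

For (a), assume $\neg(\varphi\land\psi)$. Then $\varphi$ implies $\neg\neg\varphi^1$ and hence $\neg\psi^2$, while $\psi$ implies $\neg\neg\psi^1$ and hence $\neg\neg\psi^2$. Apply $[\Sigma,\Pi]_k$ or $[\Delta,\Pi]_k$ to the pair $(\varphi,\psi^2)$, or apply $[\Sigma,\bP]_k$ to $(\psi,\neg\psi^2)$. In each case $\neg\varphi\lor\neg\psi$ follows.

For (b) and (c), assume $\neg(\neg\varphi\land\neg\psi)$, so that $\neg\neg(\varphi^1\lor\psi^1)$. Our goal is $\neg\neg\varphi\lor\neg\neg\psi$, which follows from $\neg\varphi^1\lor\neg\psi^1$. The formulas $\varphi^1,\varphi^2,\neg\psi^1,\neg\psi^2$ now have equivalent negations, and so do $\psi^1,\psi^2,\neg\varphi^1,\neg\varphi^2$. Each list has a member in each of $\Sigma_k,\Pi_k,\bS_k,\bP_k$, and members of different lists are incompatible. This proves (b). Applying $[\bD,\bP]_k$ to $(\neg\varphi,\neg\psi^2)$ gives $\neg\neg\varphi\lor\neg\neg\psi^2$, which also implies the goal.

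Finally, under a $\Delta_k$ premise for $\varphi$, take $A_0,A_1$ from Proposition \ref{prop:split}. Note that $\neg A_0\land\neg A_1$ implies $\neg\varphi^1$. Applying $[\Delta,\Sigma]_k$ to both pairs $(A_e,\psi^1)$ therefore gives $\neg\varphi^1\lor\neg\psi^1$. If $\psi$ also has a $\Delta_k$ premise, take the corresponding $A'_0,A'_1$. Applying $[\Delta,\Delta]_k$ to the four pairs $(A_e,A'_{e'})$ gives $(\neg A_0\land\neg A_1)\lor(\neg A'_0\land\neg A'_1)$, and again $\neg\varphi^1\lor\neg\psi^1$.
\end{proof}

\section{The weak law of excluded middle}\label{sec:WLEM}

In this section, we construct the components of our countermodels. In a complete classical theory, the $\Sigma_k$ sentences determine the $\Pi_k$ sentences. We need complete theories in which the two can be varied separately.

\begin{defn}
Let $\Tr_m$ be the set of true $\Pi_m$ sentences, and let $t$ be the set of all true sentences. For $k\geq1$, a \emph{$k$-theory} is a consistent set of sentences, closed under intuitionistic deduction, which contains
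\[
\HA+\mathbf{WLEM}+\LEM{\Sigma_{k-2}}+\Tr_{k-1}.
\]
It is \emph{complete} if it contains $A$ or $\neg A$ for each sentence $A$. We write $\Gamma(T)$ for the set of $\Gamma$ sentences in $T$, and $T\sqsubseteq U$ if every prenex sentence in $T$ belongs to $U$.
\end{defn}

An intersection of $k$-theories is a $k$-theory. A $k$-theory contains all true $\Sigma_k$ sentences. Since $\varphi^\bot$ refutes $\varphi$, it therefore contains only true $\Pi_k$ sentences. In particular, its $\Sigma_{k-1}$ and $\Pi_{k-1}$ sentences are exactly the true ones.

The next proposition is Kripke's argument for flexible formulas \cite{Kri}, relativized to $\Tr_{k-1}$.

\begin{prop}\label{prop:flex}
For $k\geq1$ there is $\sigma(x)\in\Sigma_k$ such that $\PA\vdash\sigma(x)\land\sigma(y)\to x=y$, and each $\sigma(n)$ is false but consistent with $\PA+\Tr_{k-1}$.
\end{prop}
\begin{proof}
The proof relation of $Q=\PA+\Tr_{k-1}$ is $\Delta_k$ in $\PA$. By the fixed point lemma, let $\sigma(x)$ say that there is a $Q$-proof of a sentence of the form $\neg\sigma(n)$, and that $n=x$ for the least such proof. If such a proof existed, the corresponding $\sigma(n)$ would be a true $\Sigma_k$ sentence, and $Q$ would be inconsistent.
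\end{proof}

Put $\pi:\equiv\sigma^\bot$, and fix a completion $a_n$ of $\PA+\Tr_{k-1}+\sigma(n)$. Then
\[
\sigma(m)\in a_n\iff\pi(m)\notin a_n\iff m=n.
\]
In the rest of this section, $k\geq2$.

\subsection{A translation}

We adapt the Beeson--Visser provability translation (see \cite{Vis,VZ}). In place of an arithmetized provability predicate we use new decidable relation symbols. This is what makes the translation validate $\mathbf{WLEM}$.

Extend the language by a symbol $\dot R$ for every relation $R$ on $\N$, of any finite arity including $0$. Let $R_A$ be the relation defined in $\N$ by an arithmetical formula $A$. For a $k$-theory $T$, let $T^+$ be the intuitionistic theory with the following axioms:
\begin{itemize}
\item $T$, and induction for the extended language;
\item all true universal closures of quantifier-free formulas of the extended language;
\item $\forall\vec x(A(\vec x)\leftrightarrow\dot R_A(\vec x))$ for arithmetical $A\in\Sigma_{k-2}\cup\Pi_{k-2}$.
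\end{itemize}
The second group includes the decidability of each $\dot R$.

\begin{prop}\label{prop:cons}
Let $Y\subseteq\N$, let $C(x)$ be arithmetical, and suppose $T^+\vdash\forall x(\dot Y(x)\lor C(x))$. Then there is a $\Sigma_{k-1}$-definable set $V\subseteq Y$ such that $C(n)\in T$ for all $n\notin V$. In particular, $T^+$ is conservative over $T$.
\end{prop}
\begin{proof}
The derivation involves finitely many symbols $\dot R_i$, including $\dot Y$, and finitely many axioms of the third group. Merge the axioms of the second group which it uses into one sentence $\forall u\,\theta(u)$. Enumerate the atoms $\dot R_i(\vec m)$ primitive recursively, and read a binary string $s$ as a truth assignment to the first $|s|$ atoms. Call $s$ \emph{$n$-good} if:
\begin{itemize}
\item it satisfies each $\theta(u)$, $u\leq|s|$, all of whose new atoms it assigns, terms being evaluated;
\item on the atoms it assigns, it respects the axioms of the third group which are used;
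\item it does not make $\dot Y(n)$ true.
\end{itemize}
The $n$-good strings form a tree which is $\Delta_{k-1}$ in $\PA$. Hence the existence of $n$-good strings of every length is expressed in $\PA$ by a $\Pi_{k-1}$ formula $\eta(n)$. Let $V=\{n:\eta(n)\text{ is false}\}$. For $n\notin Y$, the relations $R_i$ themselves give an infinite path. Thus $V\subseteq Y$.

Let $n\notin V$. In $\PA+\eta(n)$ the leftmost infinite path is definable. It gives arithmetical formulas $F_i$ such that $\PA+\eta(n)$ proves $\forall u\,\theta(u)$, the relevant axioms of the third group and $\neg\dot Y(n)$, with $F_i$ in place of $\dot R_i$. Since $\eta(n)\in T$, the theory $T$ proves the negative translations of these sentences.

Each $F_i^N$ is equivalent to its double negation, so it is decidable in $T$ by $\mathbf{WLEM}$. Consequently $(\theta[\vec F])^N$ is equivalent in $T$ to $\theta[\vec F^N]$. Also $T\vdash A\leftrightarrow A^N$ for $A\in\Sigma_{k-2}\cup\Pi_{k-2}$. Substituting $F_i^N$ for $\dot R_i$ therefore turns $\neg\dot Y(n)$, and every axiom used in the derivation, into a theorem of $T$. Hence $C(n)\in T$. For conservativity, take $Y=\emptyset$.
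\end{proof}

For a formula $C(\vec x)$ of the extended language, put
\[
\sh C:\equiv\dot R(\vec x),\quad\text{where }R=\{\vec n:T^+\vdash C(\vec n)\},\qquad\text{and}\qquad\Box C:\equiv C\land\sh C.
\]
By the axioms of the second group, up to $T^+$-equivalence $\sh C$ is unaffected by dummy variables and commutes with substitution of terms. The same axioms give:
\begin{itemize}
\item[(B1)] $T^+\vdash\Box C\to\Box\Box C$;
\item[(B2)] if $T^+\vdash C_1\land\dots\land C_m\to C$, where $m\geq0$, then $T^+\vdash\Box C_1\land\dots\land\Box C_m\to\Box C$.
\end{itemize}
Indeed, if $T^+\vdash C(\vec n)$, then $\sh C(\vec n)$ is an axiom, so $T^+\vdash\Box C(\vec n)$. Thus $\sh C\to\sh{\Box C}$ is true in $\N$. In (B2), the formula $\sh{C_1}\land\dots\land\sh{C_m}\to\sh C$ is true in $\N$.

\begin{defn}
For arithmetical $A$, the translation $A^\#$ leaves atoms and $\bot$ unchanged, commutes with $\land,\lor,\exists$, and satisfies
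\[
(A\to B)^\#:\equiv\Box(A^\#\to B^\#),\qquad(\forall xA)^\#:\equiv\Box\forall xA^\#.
\]
Let $T^\circ$ be the set of arithmetical sentences $A$ such that $T^+\vdash A^\#$.
\end{defn}

\begin{prop}\label{prop:trans}\leavevmode
\begin{enumerate}
\item $T^+\vdash A^\#\to\Box A^\#$ for every $A$.
\item $T^+$ proves $A^\#\to A$ for prenex $A$, proves $A^\#\leftrightarrow A$ for $A\in\Sigma_{k-1}$, and proves $A^\#\leftrightarrow A\land\dot R_A$ for $A\equiv\forall vA'$ with $A'\in\Sigma_{k-2}$.
\item $T^\circ$ is a consistent, deductively closed extension of $\HA$.
\end{enumerate}
\end{prop}
\begin{proof}
1. Use induction on $A$. For an atom, $A\to\sh A$ is true in $\N$. For $\land,\lor,\exists$ use (B2), and for $\to,\forall$ use (B1).

2. If $A\in\Pi_{k-1}$, then $T^+$ proves exactly the true numerical instances of $A$, so $\sh A$ is $\dot R_A$. Hence $T^+\vdash\Box A\leftrightarrow A$ for $A\in\Sigma_{k-2}\cup\Pi_{k-2}$. The assertions follow by induction on $A$.

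3. By induction on natural deductions, $A_1,\dots,A_m\vdash A$ implies $T^+\vdash A_1^\#\land\dots\land A_m^\#\to A^\#$. The introduction rules for $\to$ and $\forall$ use clause 1 and (B2), and the other rules are immediate. The translation of induction for $A$ follows from induction for $A^\#$ and (B2). The other axioms of $\HA$ are universal, and are covered by clause 2 and (B2). Finally, $T^+\nvdash\bot$ by Proposition \ref{prop:cons}.
\end{proof}

\begin{thm}\label{thm:circ}
Let $T$ and $U$ be $k$-theories.
\begin{enumerate}
\item $T^\circ$ is a complete $k$-theory. If $\exists xA(x)\in T^\circ$, then $A(n)\in T^\circ$ for some $n$.
\item $T^\circ\sqsubseteq T$ and $T^\circ\sqsubseteq t$. Moreover, $\Sigma_k(T^\circ)=\Sigma_k(t)$ and $\Pi_k(T^\circ)=\Pi_k(T)$.
\item If $T\subseteq U$, then $T^\circ\sqsubseteq U^\circ$.
\item $\Pi_{k+1}((T\cap U)^\circ)=\Pi_{k+1}(T^\circ)\cap\Pi_{k+1}(U^\circ)$.
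\item Let $\delta\in\Pi_{k-1}$, $\gamma\in\Sigma_{k-1}$ and $\forall x\forall v(\delta(x)\lor\gamma(x,v))\in T^\circ$. Then there is a $\Sigma_{k-1}$-definable $V\subseteq R_\delta$ such that $\forall v\,\gamma(n,v)\in T$ for all $n\notin V$.
\end{enumerate}
\end{thm}
\begin{proof}
1 and 2. By Proposition \ref{prop:trans}.(1), $T^+\vdash\neg\sh{A^\#}\to\neg A^\#$. So every numerical instance of $A^\#$ is provable or refutable in $T^+$, which means that $\neg\sh{A^\#}\to\sh{\neg A^\#}$ is true in $\N$. Together these give
\begin{equation}\label{eq:neg}
T^+\vdash\neg\sh{A^\#}\to(\neg A)^\#.
\end{equation}
In particular, $T^\circ$ is complete. By consistency, $\neg\sh{A^\#}\lor\neg\sh{(\neg A)^\#}$ is true in $\N$. Applying (\ref{eq:neg}) to $A$ and to $\neg A$, we get $\mathbf{WLEM}\subseteq T^\circ$. If no $A(n)$ belongs to $T^\circ$, then $\forall x\neg\sh{A^\#}$ is an axiom, and so $\neg\exists xA\in T^\circ$. This proves the existence property. By induction on the prefix, it follows that $T^\circ\sqsubseteq t$.

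Proposition \ref{prop:trans}.(2) and conservativity give $T^\circ\sqsubseteq T$. They also show that, for $A\in\Sigma_{k-1}$,
\[
\forall xA\in T^\circ\iff T^+\vdash\forall xA\iff\forall xA\in T.
\]
Thus $\Pi_k(T^\circ)=\Pi_k(T)$. Since $\LEM{\Sigma_{k-2}}+\Tr_{k-1}$ is axiomatized by $\Pi_k$ sentences, $T^\circ$ is a $k$-theory. As $T^\circ\sqsubseteq t$, we have $\Sigma_k(T^\circ)=\Sigma_k(t)$.

3. Write $A^T,A^U$ for the two translations, and note that $T^+\subseteq U^+$. We show $U^+\vdash A^T\to A^U$ for prenex $A$, by induction on the prefix. The quantifier-free and existential cases are immediate. In the universal case, we have $U^+\vdash\forall xA^T\to\forall xA^U$. So whenever $T^+$ proves a numerical instance of $\forall xA^T$, the theory $U^+$ proves the same instance of $\forall xA^U$. The required implication between the two new atoms is therefore an axiom.

4. By Proposition \ref{prop:trans}.(2), a sentence $\forall x\exists yA$ with $A\in\Pi_{k-1}$ belongs to $T^\circ$ if and only if $T^+$ proves $C:\equiv\forall x\exists y(A\land\dot R_A)$. Neither $C$ nor the axioms added to $T$ depend on $T$. If $C$ follows, with these axioms, both from $B\in T$ and from $B'\in U$, then it follows from $B\lor B'\in T\cap U$. The other inclusion follows from clause 3.

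5. By Proposition \ref{prop:trans}.(2) and the decidability of $\dot R_\delta$, the theory $T^+$ proves $\forall x(\dot R_\delta(x)\lor\forall v\,\gamma(x,v))$. Apply Proposition \ref{prop:cons}.
\end{proof}

\subsection{Two further families of theories}

The theories $T^\circ$ contain only true $\Sigma_k$ sentences. Carrying out the construction in a nonstandard universe removes this restriction.

\begin{prop}\label{prop:nonst}
There are complete $k$-theories $c,u,w$ such that $u,w\sqsubseteq c$,
\[
\Sigma_k(u)=\Sigma_k(w)=\Sigma_k(c)\supsetneq\Sigma_k(t),\qquad\pi(1)\in u\setminus w,\qquad\pi(0)\in w\setminus u.
\]
\end{prop}
\begin{proof}
By Theorem \ref{thm:circ}, the triple $t,a_0^\circ,a_1^\circ$ has all these properties except the strict inclusion. Let $Z$ be a finite fragment of $\mathsf{ZFC}$ which proves that such a triple with first member $t$ exists. Let $Z'$ be $Z$ together with the statements ``$A\in t$'' for $A\in\Tr_{k-1}$. By reflection, $Z'$ holds in some $V_\lambda$ with $\lambda>\omega$ a limit ordinal.

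Hence the $\Pi_k$ sentences $A$ for which $Z'$ proves ``$A\in t$'' form a $\Sigma_k$-definable subset of $\Tr_k$. Since $\Tr_k$ is not $\Sigma_k$-definable, some model of $Z'$ regards a true $\Pi_k$ sentence as false. Let $c,u,w$ be the sets of standard sentences in such a triple of this model. Standard axioms and derivations are recognized in the model, so these are complete $k$-theories with the stated properties.
\end{proof}

The next family varies at level $k+1$ and is constant at level $k$.

\begin{prop}\label{prop:switch}
There are complete $k$-theories $K_{rs}$, for $r,s\in\{0,1,2\}$, and sentences $\varphi_0,\varphi_1\in\Sigma_{k+1}$ and $\psi_0,\psi_1\in\Pi_{k+1}$, such that:
\begin{enumerate}
\item $K_{rs}\sqsubseteq K_{r's'}$ whenever $r\leq r'$ and $s\leq s'$;
\item all $K_{rs}$ have the same $\Sigma_k$ sentences and the same $\Pi_k$ sentences;
\item $\varphi_0\in K_{rs}$ exactly when $r\geq1$, and $\psi_0\in K_{rs}$ exactly when $r=2$, and likewise for $\varphi_1,\psi_1$ and $s$;
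\item $\Pi_{k+1}(K_{0s})=\Pi_{k+1}(K_{1s})$ and $\Pi_{k+1}(K_{r0})=\Pi_{k+1}(K_{r1})$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\delta\in\Pi_{k-1}$ define a set $Y$ which is not $\Sigma_{k-1}$-definable. For $Z_0,Z_1\subseteq Y$, put
\[
K(Z_0,Z_1)=\Bigl(t\cap\bigcap_{m\in Z_0}a_{2m}\cap\bigcap_{m\in Z_1}a_{2m+1}\Bigr)^\circ.
\]
By Theorem \ref{thm:circ}.(3), shrinking $Z_0$ or $Z_1$ preserves prenex sentences. For $n\in Y$, let
\[
Y^0_n=Y,\qquad Y^1_n=Y\setminus\{n\},\qquad Y^2_n=\{m\in Y:m<n\}.
\]
Fix a nonprincipal ultrafilter on $Y$. Let $K_{rs}$ consist of the sentences which belong to $K(Y^r_n,Y^s_n)$ for almost all $n$ in the sense of this ultrafilter. These are complete $k$-theories, and clause 1 holds. Each $m\in Y$ belongs to $Y^2_n$ for almost all $n$, so clause 2 follows from Theorem \ref{thm:circ}.(2).

3. Write $\pi(x)$ as $\forall v\,\gamma(x,v)$ with $\gamma\in\Sigma_{k-1}$, and put
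\[
\varphi_i:\equiv\exists x(\delta(x)\land\pi(2x+i)),\qquad\psi_i:\equiv\forall x\forall v(\delta(x)\lor\gamma(2x+i,v)).
\]
We have $\pi(2m+i)\in K(Z_0,Z_1)$ if and only if $m\notin Z_i$. By the existence property, $\varphi_i\in K(Z_0,Z_1)$ if and only if $Z_i\neq Y$.

It remains to show that $\psi_i\in K(Z_0,Z_1)$ if and only if $Z_i$ is finite, when $Z_i$ is finite or cofinite in $Y$. If $Z_i$ is finite, then $\forall x\forall v(x\in Z_i\lor\gamma(2x+i,v))$ is a $\Pi_k$ sentence. By the uniqueness in Proposition \ref{prop:flex}, it belongs to each theory in the intersection, and hence to $K(Z_0,Z_1)$. Together with the true sentences $\delta(m)$, $m\in Z_i$, it implies $\psi_i$.

Suppose instead that $Z_i$ is cofinite in $Y$ and $\psi_i\in K(Z_0,Z_1)$. Take $V\subseteq Y$ from Theorem \ref{thm:circ}.(5). The set $Y\setminus V$ is infinite by the choice of $Y$, so there is $m\in Z_i\setminus V$. Then $\pi(2m+i)\in a_{2m+i}$, a contradiction.

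4. Let $A\in\Pi_{k+1}(K_{1s})$. Then $A\in K(Y^1_n,Y^s_n)$ for almost all $n$. Fix one such index $m$, so that $A\in K(Y^1_m,\emptyset)$. For every other such $n$ we have $Y^1_m\cup Y^1_n=Y$, and Theorem \ref{thm:circ}.(4) gives $A\in K(Y,Y^s_n)$. Thus $A\in K_{0s}$. The second equality is symmetric.
\end{proof}

\section{Separations}\label{sec:sep}

In this section, we first reduce the validity of a law in certain Kripke models to a finite condition. We then prove that the rules are complete.

\subsection{Kripke models}

\begin{fact}[Smory\'nski \cite{Smor}]
Adding a new root with structure $\N$ below a disjoint union of rooted Kripke models of $\HA$ gives a Kripke model of $\HA$.
\end{fact}

Let $\F$ be a finite nonempty set of complete $k$-theories, some of which may be \emph{marked}. Choose a rooted Kripke model of each $K\in\F$. If $K$ is marked, add a root $\N$ below this model alone. Finally, add a common root $\N$, and call the result $M(\F)$. The added nodes are called \emph{standard}.

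For a sentence $A$, put $|A|=\{K\in\F:A\in K\}$. This assignment respects the Boolean operations, and the root forces $\neg A$ if and only if $|A|=\emptyset$. A \emph{$\Sigma_m$-set} is a set $|\varphi|$ with $\varphi\in\Sigma_m$, and $\Pi_m$-sets are defined likewise. A \emph{$\Delta_m$-set} is a set $|\varphi|$ such that $\varphi\in\Sigma_m$ and the root forces $\varphi\leftrightarrow\varphi'$ for some sentence $\varphi'\in\Pi_m$. The $\overline\Gamma_m$-sets are the complements of the $\Gamma_m$-sets. We call $\emptyset$ and $\F$ \emph{trivial}.

\begin{prop}\label{prop:model}\leavevmode
\begin{enumerate}
\item A standard node forces a $\Sigma_k$ sentence if and only if it is true. It forces a $\Pi_k$ sentence if and only if this sentence belongs to all members of $\F$ above the node.
\item $M(\F)$ satisfies $\LEM{\Sigma_{k-2}}$. If all members of $\F$ contain $\PA$, it satisfies $\LEM{\Sigma_{k-1}}$ and $\DNS{\Fml}$. If moreover $t\in\F$ and no member is marked, it satisfies $\DNE{\Sigma_k}$.
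\item $M(\F)$ satisfies $[\Gamma,\Theta]_m$ if and only if every nonempty $\Gamma_m$-set meets every nonempty $\Theta_m$-set.
\item Suppose that $m=k$ or that no member is marked. A proper subset of $\F$ is a $\Delta_m$-set if and only if it is both a $\Sigma_m$-set and a $\Pi_m$-set and has no marked member.
\end{enumerate}
\end{prop}
\begin{proof}
1. By induction on the prefix, a prenex sentence forced at a standard node is true. A second induction shows that every true $\Sigma_k$ sentence is forced at all nodes; the universal step uses $\Tr_{k-1}\subseteq K$ for all $K\in\F$. A $\Pi_k$ sentence in a member of $\F$ is true, so its numerical instances are forced at all standard nodes. The second assertion follows.

2. The first assertion follows from clause 1, since $\LEM{\Sigma_{k-2}}$ has $\Pi_k$ axioms. Suppose that all members contain $\PA$. Then only standard nodes need checking. They force each $\Sigma_{k-1}$ sentence or its dual. An axiom of $\DNS{\Fml}$ is equivalent to its own double negation, which the root forces. Finally, if $t\in\F$ and the root forces $\neg\neg\varphi$ with $\varphi\in\Sigma_k$, then $\varphi$ is true and hence forced.

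3. Every node other than the root forces $\mathbf{WLEM}$, and hence all laws. For an extra standard node, this holds because the single theory above it is complete. At the root, the numerical instances of the law give exactly the stated condition.

4. Suppose that the root forces $\varphi\leftrightarrow\varphi'$. Then $|\varphi|=|\varphi'|$. If this set has a marked member, its extra standard node forces $\varphi'$ by clause 1, and hence $\varphi$. Then $\varphi$ is true and $|\varphi|=\F$. Conversely, suppose that $|\varphi|=|\varphi'|$ is proper and has no marked member. No standard node forces either sentence, and all other nodes force their equivalence. So the root forces it too.
\end{proof}

Two consequences will be used repeatedly. First, all laws of level less than $k$ hold in $M(\F)$, because the relevant sets are trivial. Secondly, if $\F$ has a $\sqsubseteq$-greatest member, then all positive laws of all levels hold, because this member belongs to every nonempty $\Sigma_m$-set and $\Pi_m$-set. Dually, a $\sqsubseteq$-least member gives all negative laws.

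\subsection{Completeness of the rules}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $S$ be closed under the rules, and let $P\notin S$. We show $\HA+S\nvdash P$. For the value of $k$ under consideration, write $a=a_0$ and $b=a_1$.

If $P$ is $\DNE{\Sigma_k}$, use $M(\{a\})$. It satisfies all laws, $\DNS{\Fml}$ and $\DNE{\Sigma_{k-1}}$, and hence $S$. Its root forces $\neg\neg\sigma(0)$ but not $\sigma(0)$.

If $P$ is $\DNS{\Sigma_{k-1}}$, where $k\geq2$, then $S$ follows from $\mathbf{WLEM}+\LEM{\Sigma_{k-2}}$, so $a^\circ$ contains $S$. Write $\pi(0)$ as $\forall v\,\gamma(v)$ with $\gamma\in\Sigma_{k-1}$. Every $\gamma(n)$ is true and belongs to $a^\circ$. Completeness and the existence property give $\forall v\neg\neg\gamma(v)\in a^\circ$. But $\neg\forall v\,\gamma(v)\in a^\circ$, since $\pi(0)\notin a$.

From now on, $P$ is a law of level $k$. We omit the subscript $k$ from laws of that level.

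\medskip\noindent
\emph{Case 1: $k=1$ or $\DNS{\Sigma_{k-1}}\in S$.}
By (R1), (R2) and (R4), the laws of level $k$ fall into six groups of mutually derivable laws:
\begin{align*}
C_1&:\ [\Sigma,\bS],\ [\Pi,\bP],\ [\Sigma,\Pi],\ [\bS,\bP];
&C_4&:\ [\Delta,\bD]\text{ and the laws with exactly one entry in }\{\Delta,\bD\};\\
C_2&:\ [\Sigma,\Sigma],\ [\Sigma,\bP],\ [\bP,\bP];
&C_5&:\ [\Delta,\Delta];\\
C_3&:\ [\Pi,\Pi],\ [\bS,\Pi],\ [\bS,\bS];
&C_6&:\ [\bD,\bD].
\end{align*}
Each group yields the next; the steps from $C_2$ to $C_3$ and from $C_5$ to $C_6$ use (R5). Every law of higher level yields $C_1$, and therefore so does $\DNE{\Sigma_{k+1}}$. Also $\DNE{\Sigma_k}$ yields $C_3$.

Let $P\in C_i$. It suffices to refute $C_i$ in a model of $\DNS{\Fml}+\LEM{\Sigma_{k-1}}$ which satisfies $C_{i+1}$ if $i<6$, and $\DNE{\Sigma_k}$ if $i\leq2$. By Proposition \ref{prop:model}, the following families do this. Marked members are underlined. In the last four rows, every subset of $\F$ is both a $\Sigma_k$-set and a $\Pi_k$-set.
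\[
\begin{array}{c|l|l}
i&\F&\text{nontrivial sets}\\\hline
1&t,a&\Sigma_k\text{-sets: }\{a\}\\
2&t,a,b&\Sigma_k\text{-sets: }\{a\},\{b\},\{a,b\}\\
3&\underline a,\underline b&\Delta_k\text{-sets: none}\\
4&a,\underline b&\Delta_k\text{-sets: }\{a\}\\
5&a,b,\underline{a_2}&\Delta_k\text{-sets: }\{a\},\{b\},\{a,b\}\\
6&a,b&\Delta_k\text{-sets: }\{a\},\{b\}
\end{array}
\]
These six separations are essentially known; see \cite{ABHK,F20,FINSY} and \cite[Section 8]{FK}.

\medskip\noindent
\emph{Case 2: $k\geq2$ and $\DNS{\Sigma_{k-1}}\notin S$.}
Now all members of $S$ other than laws follow from $\LEM{\Sigma_{k-2}}$. By (R1) and (R2), the five mixed laws with an entry $\Delta$ or $\bD$ are mutually derivable, and we represent them by $[\Delta,\bD]$. This leaves seventeen laws of level $k$. The same two rules give the following implications.
\begin{itemize}
\item $[\Sigma,\bS]$ yields all of them except $[\Pi,\bP]$, $[\Pi,\Pi]$ and $[\bP,\bP]$. The same holds with $\Sigma$ and $\Pi$ exchanged.
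\item Every mixed law yields $[\Delta,\bD]$, which yields all laws with an entry $\Delta$ or $\bD$.
\item For $\Gamma\in\{\Sigma,\Pi\}$, each of $[\Gamma,\Gamma]$ and $[\Sigma,\Pi]$ yields $[\Delta,\Gamma]$, which yields $[\Delta,\Delta]$. The same holds with bars on all entries.
\item A positive law of higher level yields all positive laws of level $k$, a negative one yields all negative laws, and a mixed one yields all seventeen.
\end{itemize}

Put $o=(a\cap b)^\circ$, and take $c,u,w$ from Proposition \ref{prop:nonst}. Theorem \ref{thm:circ} gives $o\sqsubseteq a^\circ,b^\circ$, as well as $\Sigma_k(o)=\Sigma_k(t)$ and $\Pi_k(o)=\Pi_k(a)\cap\Pi_k(b)$.

The tables below use no marks. They list all nontrivial $\Sigma_k$-sets and $\Pi_k$-sets, so the nontrivial $\Delta_k$-sets are those which occur in both columns. In the first two tables, the lists are read off from Theorem \ref{thm:circ}.(2), Proposition \ref{prop:nonst} and the sentences $\sigma(0),\sigma(1),\pi(0),\pi(1)$. The sign $+$ means that $\F$ has a $\sqsubseteq$-greatest member, so that all positive laws hold. The sign $-$ means that it has a $\sqsubseteq$-least member, so that all negative laws hold.
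{\small
\[
\begin{array}{l|l|l|l|l}
P&\F&\Sigma_k\text{-sets}&\Pi_k\text{-sets}&\text{laws which hold}\\\hline
{[\Sigma,\bS]}&a^\circ,a&\{a\}&\text{none}&[\Pi,\bP],\ +,\ -\\
{[\Pi,\bP]}&a^\circ,t&\text{none}&\{t\}&[\Sigma,\bS],\ +,\ -\\
{[\Sigma,\bP]}&o,a^\circ,a&\{a\}&\{a^\circ,a\}&[\bS,\Pi],\ +,\ -\\
{[\bS,\Pi]}&u^\circ,u,c&\{u,c\}&\{c\}&[\Sigma,\bP],\ +,\ -\\
{[\Delta,\bD]}&o,a&\{a\}&\{a\}&+,\ -\\
{[\Sigma,\Pi]}&a^\circ,a,t&\{a\}&\{t\}&[\Sigma,\bP],[\bS,\Pi],[\Sigma,\Sigma],[\Pi,\Pi],\ -\\
{[\bS,\bP]}&c^\circ,u,c&\{u,c\}&\{c^\circ,c\}&[\Sigma,\bP],[\bS,\Pi],[\bS,\bS],[\bP,\bP],\ +\\
{[\Pi,\Pi]}&o,a^\circ,b^\circ&\text{none}&\{a^\circ\},\{b^\circ\}&[\Sigma,\bS],\ -\\
{[\bP,\bP]}&a^\circ,b^\circ,t&\text{none}&\{t\},\{a^\circ,t\},\{b^\circ,t\}&[\Sigma,\bS],\ +\\
{[\Delta,\Pi]}&o,a,b^\circ&\{a\}&\{a\},\{b^\circ\}&[\Sigma,\Sigma],\ -\\
{[\bD,\bP]}&w^\circ,u,c&\{u,c\}&\{c\},\{u,c\},\{w^\circ,c\}&[\bS,\bS],\ +\\
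{[\Delta,\Delta]}&o,a,b&\{a\},\{b\},\{a,b\}&\{a\},\{b\}&-
\end{array}
\]}%
In each row, Proposition \ref{prop:model}.(3) shows that $P$ fails and that the last column holds. By the list of implications above, every law of level at least $k$ either yields $P$, and so is not in $S$, or follows from the last column. Hence $M(\F)$ satisfies $S$.

Five laws remain: $[\Sigma,\Sigma]$, $[\Delta,\Sigma]$, $[\bS,\bS]$, $[\bD,\bS]$ and $[\bD,\bD]$. These are the conclusions of (R5).

\medskip\noindent
\emph{Case 2a: $k=2$ or $\DNS{\Sigma_{k-2}}\in S$.}
Rule (R5) is now available for deriving $P$. With this addition, the same argument applies to the following rows.
\[
\begin{array}{l|l|l|l|l}
P&\F&\Sigma_k\text{-sets}&\Pi_k\text{-sets}&\text{laws which hold}\\\hline
{[\Sigma,\Sigma]}&o,a,b,t&\{a\},\{b\},\{a,b\}&\{t\},\{a,t\},\{b,t\}&[\bS,\Pi],[\Pi,\Pi],\ -\\
{[\Delta,\Sigma]}&o,a,b,b^\circ&\{a\},\{b\},\{a,b\}&\{a\},\{b,b^\circ\}&[\Delta,\Delta],\ -
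\end{array}
\]
Each of the other three laws is yielded by every law of higher level. If $P$ is $[\bS,\bS]$, then all laws of level $k$ in $S$ have an entry $\Delta$ or $\bD$, and we use row 3 of Case 1. If $P$ is $[\bD,\bS]$, the only such laws can be $[\Delta,\Delta]$ and $[\bD,\bD]$, and we use row 4. If $P$ is $[\bD,\bD]$, there are none, and we use row 6.

\medskip\noindent
\emph{Case 2b: $k\geq3$ and $\DNS{\Sigma_{k-2}}\notin S$.}
Apply Proposition \ref{prop:switch} with $k-1$ in place of $k$, and write $rs$ for $K_{rs}$. A model formed from these $(k-1)$-theories satisfies $\LEM{\Sigma_{k-3}}$, and hence all members of $S$ other than laws. By Proposition \ref{prop:switch}.(2), it also satisfies all laws of level less than $k$. The other clauses of that proposition give the following table.
{\small
\[
\begin{array}{l|l|l|l|l}
P&\F&\Sigma_k\text{-sets}&\Pi_k\text{-sets}&\text{laws which hold}\\\hline
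{[\Sigma,\Sigma]}&00,10,01&\{10\},\{01\},\{10,01\}&\text{none}&[\Pi,\bP],\ -\\
{[\bS,\bS]}&10,01,11&\{11\},\{10,11\},\{01,11\}&\text{none}&[\Pi,\bP],\ +\\
{[\Delta,\Sigma]}&00,20,01&\{20\},\{01\},\{20,01\}&\{20\}&[\Pi,\Pi],\ -\\
{[\bD,\bS]}&20,01,21&\{21\},\{20,21\},\{01,21\}&\{20,21\}&[\bP,\bP],\ +\\
{[\bD,\bD]}&20,02,22&\{22\},\{20,22\},\{02,22\}&\text{the same sets}&+
\end{array}
\]}%
Again $P$ fails in each row. By (R1) and (R2), every law of level at least $k$ either yields $P$ or follows from the last column. This completes the proof.
\end{proof}

\section{The constant domain axiom}\label{sec:CD}

In \cite[Problem 7.12]{FK} it is asked whether, for some set $\Theta$, the theory $\HA+\CD{(\Pi_k,\Theta)}$ proves $\LEM{\Pi_k}$, and whether, for some $\Theta$, the theory $\HA+\CD{(\bS_k,\Theta)}+\DNS{\Sigma_{k-1}}$ proves $\LEM{\bS_k}$. Both answers are negative.

\begin{thm}
For $k\geq1$, the theory
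\[
\HA+\CD{(\Pi_k,\Fml)}+\CD{(\bS_k,\Fml)}+\DNE{\Sigma_k}+\DNS{\Fml}
\]
proves neither $\LEM{\Pi_k}$ nor $\LEM{\bS_k}$.
\end{thm}
\begin{proof}
Form $M(\{t,a_0\})$ from two one-node models, $\N$ and $M\models a_0$. It satisfies $\DNE{\Sigma_k}+\DNS{\Fml}$. Its root forces neither $\pi(0)\lor\neg\pi(0)$ nor $\neg\sigma(0)\lor\neg\neg\sigma(0)$.

The constant domain axiom needs checking only at the root. Suppose that the root forces $\forall x(\varphi\lor\psi(x))$ but not the $\Pi_k$ sentence $\varphi$. Since $\Pi_k(a_0)\subseteq t$, Proposition \ref{prop:model}.(1) shows that $\varphi$ fails in $M$. Hence $M\models\forall x\psi(x)$. The root forces every $\psi(n)$, and so does the leaf $\N$ by persistence. Therefore the root forces $\forall x\psi(x)$. This proves $\CD{(\Pi_k,\Fml)}$. Under $\DNE{\Sigma_{k-1}}$, the negation of a $\Sigma_k$ formula is equivalent to its dual \cite[Proposition 3.7]{FK}, so $\CD{(\bS_k,\Fml)}$ holds too.
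\end{proof}

The next proposition shows that two results of \cite{FK} are sharp. In Fact \ref{fact:FK}.(4), $\CD{(\Pi_k,\Pi_k)}$ cannot be replaced by $\CD{(\Pi_k,\Sigma_k)}$. In \cite[Proposition 7.10]{FK}, which derives positive laws of level $k+1$ from constant domain axioms for negated formulas and $\DNS{\Sigma_{k-1}}$, the last assumption cannot be dropped when $k\geq2$.

\begin{prop}\leavevmode
\begin{enumerate}
\item For $k\geq1$, $\HA+\CD{(\Pi_k,\Pi_k)}\nvdash\CD{(\Pi_k,\Sigma_k)}$.
\item For $k\geq2$, $\HA+\LEM{\Sigma_{k-2}}+\CD{(\overline{\Fml},\overline{\Fml})}\nvdash\DML{\Pi_k}$.
\end{enumerate}
\end{prop}
\begin{proof}
1. By Proposition \ref{prop:flex} for $k+1$, some completion $e$ of $\PA+\Tr_k$ refutes a true sentence $\forall x\,\tau(x)$ with $\tau\in\Sigma_k$. The only nontrivial $\Sigma_k$-set of $\{a_0,e\}$ is $\{a_0\}$. So $M(\{a_0,e\})$ satisfies $[\Sigma,\Sigma]_k+\DNE{\Sigma_{k-1}}$, and hence $\CD{(\Pi_k,\Pi_k)}$. It satisfies $\forall x(\pi(0)\lor(\sigma(0)\lor\tau(x)))$, because the root forces each $\tau(n)$, while $\sigma(0)\in a_0$ and $\pi(0)\in e$. But $\pi(0)\notin a_0$ and $\forall x(\sigma(0)\lor\tau(x))\notin e$.

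2. The model $M(\{a_0^\circ,a_1^\circ\})$ satisfies $\LEM{\Sigma_{k-2}}$, and the disjoint sets $|\pi(0)|$ and $|\pi(1)|$ refute $\DML{\Pi_k}$. Away from the root, the constant domain axiom in question follows from $\mathbf{WLEM}$. If the root forces $\forall x(\neg\varphi\lor\neg\psi(x))$ but not $\neg\varphi$, then $|\psi(n)|=\emptyset$ for all $n$. By the existence property, $|\exists x\psi|=\emptyset$, so the root forces $\forall x\neg\psi(x)$.
\end{proof}

\section{Summary}\label{sec:sum}

No rule raises the level, so Theorem \ref{thm:main} makes $\HA+S\vdash P$ decidable for finite $S\subseteq\PP$ and $P\in\PP$. We record some particular consequences.

\begin{cor}\leavevmode
\begin{enumerate}
\item Over $\HA+\DNS{\Sigma_{k-1}}$, every law of level $k$ is equivalent to a member of the strict chain
\[
\LEM{\bS_k}\ \Rightarrow\ \DML{\Sigma_k}\ \Rightarrow\ \DML{\Pi_k}\ \Rightarrow\ \LEM{\bD_k}\ \Rightarrow\ \DML{\Delta_k}\ \Rightarrow\ \DML{\bD_k}.
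\]
Over $\HA+\DNS{\Fml}$, the laws of all levels form a single chain of order type $\omega$, up to equivalence.
\item For $k\geq2$, there are exactly seventeen inequivalent laws of level $k$, both over $\HA$ and over $\HA+\LEM{\Sigma_{k-2}}$. In particular, neither of $\LEM{\bS_k}$ and $\LEM{\bP_k}$ implies the other.
\item Let $k\geq2$. Over $\HA+\LEM{\Sigma_{k-2}}$, the principle $\LEM{\bS_k}$ does not imply $\DML{\Pi_k}$, and all positive and negative laws together do not imply $\LEM{\bD_k}$.
\item Let $k\geq2$ and $S\subseteq\PP$. Then $\HA+S$ proves the five equivalent principles of \cite[Corollary 7.6]{FK} if and only if one of the following holds:
\begin{itemize}
\item $S$ contains $\DNE{\Sigma_m}$ for some $m>k$;
\item $S$ contains $\DNE{\Sigma_{k-1}}$ or $\DNE{\Sigma_k}$, together with a law of level greater than $k$ or one of the seven laws of level $k$ in $C_1\cup C_2$.
\end{itemize}
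\end{enumerate}
\end{cor}
\begin{proof}
Clause 1 is Case 1 above, and clause 4 follows from that case and (R3). For clause 2, rules (R1), (R2) and (R5) create no cycle among the seventeen laws, and no other one of them yields $[\Sigma,\bS]$ or $[\Pi,\bP]$. Clause 3 is given by the rows $[\Pi,\Pi]$ and $[\Delta,\bD]$ of Case 2.
\end{proof}

Like the hierarchy of \cite{FK}, our classification concerns laws whose two entries have the same level. It also does not include every constant domain axiom.

\begin{prob}
Extend Theorem \ref{thm:main} to the principles $\DML{(\Gamma_k,\Theta_m)}$ and $\CD{(\Gamma_k,\Theta_m)}$ with arbitrary $k$ and $m$.
\end{prob}

\begin{thebibliography}{99}
\bibitem{ABHK} Y.~Akama, S.~Berardi, S.~Hayashi and U.~Kohlenbach. An arithmetical hierarchy of the law of excluded middle and related principles. In \emph{Proceedings of LICS 2004}, 192--201.
\bibitem{F20} M.~Fujiwara. $\Delta^0_1$ variants of the law of excluded middle and related principles. \emph{Archive for Mathematical Logic} 61, 2022.
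\bibitem{FINSY} M.~Fujiwara, H.~Ishihara, T.~Nemoto, N.-Y.~Suzuki and K.~Yokoyama. Extended frames and separations of logical principles. \emph{Bulletin of Symbolic Logic} 29, 2023.
\bibitem{FK} M.~Fujiwara and T.~Kurahashi. Refining the arithmetical hierarchy of classical principles. \emph{Mathematical Logic Quarterly} 68(3):318--345, 2022. arXiv:2010.11527.
\bibitem{Kri} S.~A.~Kripke. ``Flexible'' predicates of formal number theory. \emph{Proceedings of the American Mathematical Society} 13:647--650, 1962.
\bibitem{Nak24} S.~Nakata. Local operators in topos theory and separation of semi-classical axioms in intuitionistic arithmetic. In \emph{CSL 2024}, LIPIcs 288, 42:1--42:21.
\bibitem{Nak26} S.~Nakata. A $j$-translation with Kripke forcing relation. arXiv:2602.23218, 2026.
\bibitem{Smor} C.~Smory\'nski. Applications of Kripke models. In A.~S.~Troelstra (ed.), \emph{Metamathematical Investigation of Intuitionistic Arithmetic and Analysis}, Lecture Notes in Mathematics 344, 324--391. Springer, 1973.
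\bibitem{Vis} A.~Visser. On the completeness principle: a study of provability in Heyting's arithmetic and extensions. \emph{Annals of Mathematical Logic} 22:263--295, 1982.
\bibitem{VZ} A.~Visser and J.~Zoethout. Provability logic and the completeness principle. \emph{Annals of Pure and Applied Logic} 170, 2019. arXiv:1804.09451.
\end{thebibliography}

\end{document}
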